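\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\pll}{\mathbin{\|}}

\begin{document}
\title{The minimum number of spanning trees\\ in 3-edge-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the minimum number of spanning trees in a 3-edge-connected graph on $n$ vertices has order $n(2+\sqrt3)^{n/2}$.
This settles a problem left open by Ok and Thomassen, who placed the base of the exponential between $1.77$ and $\sqrt{2+\sqrt3}\approx1.932$.
By duality, the minimum over planar triangulations on $n$ vertices has order $n(2+\sqrt3)^n$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite. Parallel edges are allowed, and loops are discarded whenever they arise.
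We write $\tau(G)$ for the number of spanning trees of a graph~$G$.
Let $\tau_k(n)$ be the minimum of $\tau(G)$ over all $k$-edge-connected graphs with $n$ vertices, and let
$$
  c_k=\liminf_{n\to\infty}\tau_k(n)^{1/n}.
$$

Every connected graph has a spanning tree, and mild additional assumptions force exponentially many.
Alon~\cite{Alon} studied this for regular simple graphs, and Kostochka~\cite{Kostochka} showed that the optimal base for connected simple cubic graphs is $2^{3/4}\approx1.68$.
The effect of edge-connectivity was investigated by Ok and Thomassen.

\begin{theorem}[Ok and Thomassen~\cite{OT}]\label{thm:OTeven}
Every $k$-edge-connected graph with $n$ vertices has at least $n(k/2)^{n-1}$ spanning trees.
\end{theorem}

For even $k$, equality holds for the cycle with all edges of multiplicity $k/2$, and so $c_k=k/2$.
For odd $k\ge3$ the bound is not tight. In the first such case they proved the following.

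\begin{theorem}[Ok and Thomassen~\cite{OT}]\label{thm:OTthree}
$1.77\le c_3\le\sqrt{2+\sqrt3}$.
\end{theorem}

Throughout the paper, $n$ is the number of vertices of the graph $G$, and
$$
  \lambda=2+\sqrt3.
$$
The upper bound in Theorem~\ref{thm:OTthree} is witnessed by the prism on $2p$ vertices, which is well known to have
\begin{equation}\label{eq:prism}
  \tfrac p2\bigl(\lambda^p+\lambda^{-p}-2\bigr)
\end{equation}
spanning trees. As far as we know, neither bound has been improved since, and the following problem has remained open.

\begin{problem}\label{prob}
Determine $c_3$. Do prisms have the smallest possible growth rate?
\end{problem}

We answer this in the affirmative. Our plan comes from the work of Dvo\v r\'ak, Mohar, and \v S\'amal~\cite{DMS} on the number of nowhere-zero flows.
They take the reductions used in existence proofs, namely lifting edges and splitting the graph along small edge-cuts, and keep track of the factor by which each one changes the count.
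Where a single lifting gives no gain, they consider several liftings together and show that these gain on average.
Lifting was already applied to spanning trees in~\cite{OT}. To reach the optimal base, we combine it with the other two ingredients: a bound that survives gluing along 3-edge-cuts, and an average over many liftings. Both are expressed in terms of effective resistances.

Section~\ref{sec:cuts} deals with the decomposition of a cubic graph along its 3-edge-cuts. It gives a sharp estimate for the parts of the graph that are built from copies of $K_4$ and $K_{3,3}$.

In Section~\ref{sec:cubic} we show that whenever any other graph appears in the decomposition, some reduction gains more than $\sqrt\lambda$ per removed vertex.
This settles the cubic case. It also shows that deleting any vertex from a 3-edge-connected cubic graph leaves at least $\frac{1+\sqrt3}4\lambda^{(n-2)/2}$ spanning trees, where even the constant factor is best possible.

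Section~\ref{sec:general} treats arbitrary degrees. Our main result, Theorem~\ref{thm:main}, states that
$$
  \tau_3(n)\ge3\lambda^{(n-2)/2}\quad\text{for all $n\ge2$,}\qquad\text{and}\qquad \tau_3(n)=\Theta\bigl(n\lambda^{n/2}\bigr).
$$
Thus $c_3=\sqrt{2+\sqrt3}$, and prisms are within a constant factor of the minimum. We make no effort to optimize that factor.

It remains to state the tools we use. To \emph{lift} two edges $va$ and $vb$ is to delete them and add an edge $ab$. If this isolates $v$, we delete $v$ as well.

\begin{lemma}[Mader~\cite{Mader}]\label{lem:mader}
Let $v$ be a vertex of degree at least $4$ in a $2$-edge-connected graph. Then two edges at $v$ can be lifted without changing the maximum number of edge-disjoint paths between any two vertices other than~$v$.
\end{lemma}

A \emph{network} is a connected graph $N$ with a positive \emph{resistance} $r(e)$ on each edge. We put
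$$
  \tau(N)=\sum_T\prod_{e\notin T}r(e),
$$
where $T$ runs over the spanning trees. Unless stated otherwise all resistances are~$1$, and then $\tau$ has its earlier meaning.
Let $R_N(a,b)$ denote the effective resistance between $a$ and $b$, and write $x\pll y=xy/(x+y)$.
We need three classical facts; see, for example, \cite[Chapters 2 and 4]{LP}.
\begin{itemize}
\item[(E1)] Adding an edge of resistance $r$ between vertices $a$ and $b$ of $N$ multiplies $\tau(N)$ by $r+R_N(a,b)$ (Kirchhoff).
\item[(E2)] Decreasing resistances or identifying vertices does not increase any effective resistance (Rayleigh).
\item[(E3)] Seen from three vertices $x_1,x_2,x_3$, not necessarily distinct, $N$ is electrically equivalent to a star whose edges have resistances $\rho_1,\rho_2,\rho_3\ge0$. These are determined by $\rho_i+\rho_j=R_N(x_i,x_j)$ for $i\ne j$.
\end{itemize}

\section{Three-edge-cuts}\label{sec:cuts}

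In~\cite{DMS}, the counts on the two sides of a small cut simply multiply. For spanning trees an additional factor appears, and it depends on the resistances on both sides. We therefore estimate the number of trees and the resistances together.

Let $G$ be a 3-edge-connected cubic graph, and let $d(X)$ be the number of edges leaving a set $X\subseteq V(G)$.
A \emph{piece} is a set $X$ with $d(X)=3$. The three edges leaving it are its \emph{legs}, and their ends in $X$ are its \emph{terminals}.
A piece has odd size and induces a connected subgraph, and its complement is also a piece. It is \emph{trivial} if it consists of one vertex.
We write $\tau(X)$ for $\tau(G[X])$. Applying (E3) to $G[X]$ and its terminals assigns a number $\rho_i\ge0$ to each leg, which we call the \emph{arm} of $X$ at that leg.

The first lemma holds for arbitrary resistances on $G$.

\begin{lemma}\label{lem:glue}
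Let $X_1,\dots,X_p$ be disjoint pieces, and let $N$ be a network formed by $G[X_1],\dots,G[X_p]$ and some of the edges between them.
Obtain $N^*$ from $N$ by contracting each $X_i$ to a vertex and adding to the resistance of each remaining edge the arms at its two ends. Then
$$
  \tau(N)=\tau(N^*)\prod_{i=1}^p\tau(X_i).
$$
\end{lemma}

\begin{proof}
This is clear if $N^*$ is a tree. By (E1) and (E3), adding a further edge multiplies $\tau(N)$ and $\tau(N^*)$ by the same number.
\end{proof}

It is well known that no two pieces $A$, $B$ cross. Indeed, if $A\cap B$, $A\setminus B$, $B\setminus A$ and $V(G)\setminus(A\cup B)$ were all nonempty, submodularity would make each of them a piece, and $|A|$ would be even.
Hence there is a tree whose leaves are the vertices of $G$ and whose edges correspond bijectively to the 3-edge-cuts: deleting an edge of the tree splits the leaves into the two sides of the cut.

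The branches at an inner node of this tree partition $V(G)$ into pieces. Contracting each of them gives the \emph{torso} of the node.
A torso is a 3-edge-connected cubic graph on at least four vertices, in which every 3-edge-cut has a single vertex on one side.
It is therefore $K_4$, or $K_{3,3}$, or a simple triangle-free graph on at least eight vertices.

For a nontrivial piece $X$, take the tree edge corresponding to its cut, and consider the end of this edge on the side of $X$.
The torso of this node is the \emph{torso of $X$}. The branches at this node that lie in $X$ are the \emph{children} of $X$; they partition~$X$.
We call a piece $X$ \emph{tame} if every nontrivial piece contained in it, including $X$ itself, has torso $K_4$ or $K_{3,3}$.
We call $G$ \emph{tame} if all of its torsos are $K_4$ or $K_{3,3}$. For every vertex $v$, this is equivalent to $V(G)\setminus\{v\}$ being tame.

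For a piece $X$ with unit resistances in $G[X]$, define
$$
  \psi(X)=\frac{\lambda^{(|X|-1)/2}}{\tau(X)}\qquad\text{and}\qquad s(X)=1+\min_{i\ne j}(\rho_i+\rho_j).
$$
Thus $\psi(X)$ measures how far $X$ falls short of the desired growth rate. It can exceed~$1$: a triangle has $\psi=\lambda/3$.
We will bound this shortfall in terms of $s(X)$. Let
$$
  \kappa=\frac{(3-\sqrt3)^3}{\sqrt3}=1.1769\ldots,\qquad
  f(s)=\begin{cases}
    \dfrac{s+\sqrt3}{1+\sqrt3}&\text{if $1\le s\le\sqrt3$,}\\[2mm]
    (\kappa s)^{1/3}&\text{if $s\ge\sqrt3$.}
  \end{cases}
$$
The function $f$ is continuous and increasing, with $f(1)=1$ and $f(\sqrt3)=3-\sqrt3$. For all $s\ge1$,
\begin{equation}\label{eq:f}
  f(s)^3\le\kappa s\qquad\text{and}\qquad f(s)^2\le s.
\end{equation}
On $[1,\sqrt3]$ these hold because $(s+\sqrt3)^3/s$ is increasing and $(\sqrt s-1)(\sqrt s-\sqrt3)\le0$. For larger $s$, use $\kappa^2<\sqrt3$.
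We also record that
$$
  \lambda^3<52,\qquad \lambda^3\kappa=30+18\sqrt3<61.2,\qquad \lambda^3\kappa^2=72,\qquad \lambda\kappa/3=2\sqrt3-2.
$$
Put $\eta(X)=\psi(X)/f(s(X))$. A trivial piece has $s=\psi=\eta=1$.

Two elementary inequalities will be used repeatedly. If $x,y,z\ge0$ and each two of them have sum at least $S$, then
\begin{equation}\label{eq:e2}
  xy+xz+yz\ge\tfrac34S^2,
\end{equation}
since for $z$ the smallest, the left side equals $(x+z)(y+z)-z^2\ge\frac34(x+z)(y+z)$.
Next, for $x,y>0$ and $c\ge0$,
\begin{equation}\label{eq:par}
  c+(x\pll y)\ge(c+x)\pll(c+y),
\end{equation}
since the derivative of the right side with respect to $c$ is at most $1$.

One way of forming a piece plays a special role, as it corresponds to adding a rung to a ladder.
A piece is \emph{straight} if its children are two single vertices and a third piece, its \emph{core}, and the terminals of the core adjacent to these two vertices have effective resistance less than $1$ within the core.
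In particular a triangle is straight, and any of its vertices may serve as the core.

\begin{lemma}\label{lem:tame}
Let $X$ be a nontrivial tame piece, and let $\Pi$ be the product of the values of $\eta$ on its children. Then
\begin{itemize}
\item[\rm(a)] $s(X)\ge5/3$;
\item[\rm(b)] $\eta(X)\le\Pi$, and $\eta(X)\le0.99\,\Pi$ unless $X$ is straight;
\item[\rm(c)] $\psi(X)\le(2\sqrt3-2)\,\Pi$.
\end{itemize}
\end{lemma}

\begin{proof}
By induction, (a) holds for the nontrivial children. For (b), note that $0.99^3>0.97$.

Suppose first that the torso of $X$ is $K_4$. Then $X$ has three children $X_1,X_2,X_3$, which are joined in a triangle and contain one terminal of $X$ each.
Write $s_j=s(X_j)$ and $S=s_1+s_2$. Define $x$, $y$ and $z$ as $1$ plus one arm of $X_1$ plus one arm of $X_2$, as follows.
For $x$ take the arms at the legs of $X$, for $y$ those at the edge between $X_1$ and $X_2$, and for $z$ those at the edges to $X_3$.
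Each two of $x,y,z$ have sum at least $S$.
Let $u$ be $1$ plus the arms of $X_3$ at its edges to $X_1$ and $X_2$, so that $u\ge s_3$.

With the arms included, the triangle has total resistance $D=y+z+u\ge S+s_3$. Lemma~\ref{lem:glue} gives
\begin{equation}\label{eq:psi}
  \psi(X)=\frac{\lambda\,\psi(X_1)\psi(X_2)\psi(X_3)}D=\frac{\lambda\,f(s_1)f(s_2)f(s_3)}D\,\Pi.
\end{equation}
By \eqref{eq:f} and the AM--GM inequality, this is at most $\lambda\kappa\Pi/3$, which proves~(c).

The effective resistance in $G[X]$ between the terminals of $X$ lying in $X_1$ and $X_2$ is $R_{12}=x-1+\bigl(y\pll(z+u)\bigr)$.
If $X_1$ and $X_2$ are both trivial, then $R_{12}<1$. Otherwise $S\ge8/3$, and \eqref{eq:par} gives
\begin{equation}\label{eq:far}
  R_{12}\ge(S-1)\pll S\ge\tfrac{40}{39}>1.
\end{equation}
This applies to every numbering of the children. From now on we number them so that $s(X)=1+R_{12}$.

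\paragraph{Case 1. The torso is $K_4$ and at least two children are trivial.}
By \eqref{eq:far}, $X_1$ and $X_2$ are trivial. Hence $D=2+u$, and
\begin{equation}\label{eq:rung}
  s(X)=\frac{3+2u}{2+u}\ge\frac53,\qquad \psi(X)=\frac{\lambda\,\psi(X_3)}{2+u}\le\frac{\lambda f(u)}{2+u}\,\Pi.
\end{equation}
The piece $X$ is straight exactly when $u<2$.
If $u\le\sqrt3$, then $s(X)\le\sqrt3$ and $s(X)+\sqrt3=\lambda(u+\sqrt3)/(2+u)$. So
\begin{equation}\label{eq:exact}
  f(s(X))=\frac{\lambda f(u)}{2+u},
\end{equation}
and $\eta(X)\le\Pi$. If $u\ge\sqrt3$, then $s(X)\ge\sqrt3$, and so
$$
  \Bigl(\frac{\eta(X)}\Pi\Bigr)^3\le\frac{\lambda^3u}{(2+u)^2(3+2u)}.
$$
The right side equals $1$ at $u=\sqrt3$, decreases from there on, and is less than $0.93$ at $u=2$. This proves~(b).

\paragraph{Case 2. The torso is $K_4$ and $m\ge2$ children are nontrivial.}
By \eqref{eq:far} we have $s(X)>2$, which gives (a) and $f(s(X))^3=\kappa s(X)$. By~\eqref{eq:e2},
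$$
  D\,s(X)=xy+xz+yz+u(x+y)\ge\tfrac34S^2+s_3S.
$$
Together with \eqref{eq:f}, \eqref{eq:psi} and $D\ge S+s_3$, this yields
$$
  \Bigl(\frac{\eta(X)}\Pi\Bigr)^3\le\frac{\lambda^3\kappa^{m-1}}{\alpha\beta},\qquad\text{where}\quad
  \alpha=\frac{(s_1+s_2+s_3)^3}{s_1s_2s_3},\quad \beta=\tfrac34S+\tfrac14(S\pll s_3).
$$
If $m=3$, then $\alpha\ge27$ and $\beta\ge25/9$, so the bound is at most $72/75=0.96$.

Let $m=2$, and let $g\ge5/3$ be the geometric mean of the values $s_j$ of the two nontrivial children.
Then $\alpha\ge(1+2g)^3/g^2\ge2197/75>29$.
Moreover, either $S\ge10/3$, or $S\ge8/3$ and $s_3\ge5/3$. Either way $\beta>9/4$, and the bound is less than $61.2/65.25<0.94$.

\paragraph{Case 3. The torso is $K_{3,3}$.}
Now $X$ has three children $X_1,X_2,X_3$ containing its terminals, and two more children $A$ and $B$, each joined to every $X_j$.
Put $s_j=s(X_j)$, $g=(s_1s_2s_3)^{1/3}$ and $a=(s(A)+s(B))/2$. Let $m$ be the number of nontrivial pieces among $X_1,X_2,X_3$.

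Let $y_j$ be $1$ plus the arms of $A$ and $B$ at their edges to $X_j$, and let $u_j\ge s_j$ be $1$ plus the arms of $X_j$ at the same two edges.
Each two of $y_1,y_2,y_3$ have sum at least $2a$. By Lemma~\ref{lem:glue}, the ratio of $\tau(X)$ to the product of the values of $\tau$ on its children is
$$
  \sum_{i<j}(y_i+u_i)(y_j+u_j)\ge3a^2+2a\sum_js_j+\sum_{i<j}s_is_j\ge3(a+g)^2\ge12ag,
$$
where we used \eqref{eq:e2} and AM--GM. By \eqref{eq:f}, we have $f(s(A))f(s(B))\le a$ and $f(s_1)f(s_2)f(s_3)\le\kappa^{m/3}g$. Therefore
$$
  \psi(X)\le\frac{\lambda^2}{12}\,\kappa^{m/3}\,\Pi.
$$
As $\lambda<4$, this proves~(c).

To estimate the resistance between the terminals in $X_i$ and $X_j$, identify all vertices of $X\setminus(X_i\cup X_j)$.
By \eqref{eq:par}, the resistance between the terminal in $X_i$ and the new vertex is at least $s_i\pll s_i=s_i/2$, and likewise for $X_j$.
These two resistances are in series. So (E2) gives $s(X)\ge2$, and $s(X)\ge8/3$ if $m=3$. This proves (a), and (b) follows from
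$$
  \Bigl(\frac{\eta(X)}\Pi\Bigr)^3\le\Bigl(\frac{\lambda^2}{12}\Bigr)^3\frac{\kappa^{m-1}}{s(X)}
  \le1.57\max\Bigl\{\frac\kappa2,\frac{3\kappa^2}8\Bigr\}<0.93.
$$
This completes the last case.
\end{proof}

\begin{corollary}\label{cor:tame}
Let $X$ be a tame piece, and let $b$ be the number of pieces contained in $X$ that are neither trivial nor straight. Then
$$
  \psi(X)\le f(s(X)),\qquad \psi(X)\le2\sqrt3-2,\qquad \psi(X)\le\tfrac32\cdot0.99^b.
$$
\end{corollary}

\begin{proof}
This is clear for trivial pieces. Lemma~\ref{lem:tame}(b) and induction give $\eta(X)\le0.99^b$ and $\Pi\le\min\{1,0.99^{b-1}\}$.
Now apply Lemma~\ref{lem:tame}(c), noting that $(2\sqrt3-2)/0.99<3/2$.
\end{proof}

\section{Cubic graphs}\label{sec:cubic}

The natural reduction for a cubic graph deletes an edge and lifts the remaining pair at each of its ends.
We perform it in a torso, so that two whole pieces disappear. We do not identify a particular edge for which this gains enough.
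Instead, as with the three liftings at a vertex in~\cite{DMS}, we estimate all the available reductions together. Their product splits into one factor for each piece, and the next lemma bounds these factors.

\begin{lemma}\label{lem:num}
Let $s,w_1,w_2,w_3\ge1$. For $\{i,j,k\}=\{1,2,3\}$ put $W_i=w_j+w_k$, and suppose that $W_i\ge s+2$ for every $i$. Let
$$
  \Delta=w_1w_2+w_1w_3+w_2w_3,\qquad t_i=\frac{(W_i-s)^2}{W_i\Delta},
$$
and let $\gamma(s)=\bigl((2s-1)(2-0.55/s)\bigr)^{1/3}$. Then
$$
  t_i\le\frac1{s+2}\qquad\text{and}\qquad t_1t_2t_3\le\frac1{108\,s^2\gamma(s)}.
$$
\end{lemma}

\begin{proof}
For the first inequality we may take $i=1$. Put $M=s+2$ and $W=W_1$, so that $\Delta=w_1W+w_2w_3$.
If $w_1\ge M$, then $\Delta\ge MW$ and we are done.
Otherwise let $c=M-w_1$. Then $0<c\le s+1$ and $w_2,w_3\ge c$, whence $w_2w_3\ge c(W-c)$.
It follows that $\Delta\ge MW-c^2\ge MW-Ms-1$, and
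$$
  W\Delta-M(W-s)^2\ge(Ms-1)W-Ms^2\ge M(2s-1)>0.
$$

For the second inequality, put
$$
  x=w_1+w_2+w_3-1-s>0,\qquad U=sx+2s-1,\qquad p=\prod_i(w_i-1)\ge0.
$$
Expanding the products gives
$$
  P:=\prod_i(W_i-s)=x(\Delta-U)-p,\qquad Q:=\prod_iW_i=(x+s)(\Delta+1)-p.
$$
Since $0<P<Q$, we have $\Delta>U$ and $P^2/Q\le(P+p)^2/(Q+p)$. Thus
$$
  t_1t_2t_3=\frac{P^2}{Q\Delta^3}\le\frac{x^2(\Delta-U)^2}{(x+s)\,\Delta^3(\Delta+1)}.
$$
Now $\Delta^2\ge4U(\Delta-U)$. As $\Delta\ge3$, we also have
$$
  \Delta(\Delta+1)\ge(\Delta+0.45)^2\ge4(U+0.45)(\Delta-U).
$$
Consequently,
$$
  t_1t_2t_3\le\frac{x^2}{16s^2\,(x+s)(x+2-1/s)(x+2-0.55/s)}.
$$
By H\"older's inequality, the product of the last three factors in the denominator is at least $(x+\gamma(s))^3$. By AM--GM, this is at least $\frac{27}4x^2\gamma(s)$.
\end{proof}

To handle $G$ and $G-v$ at the same time, we fix a real number $L\ge1$.
A \emph{rooted network} is a 3-edge-connected cubic graph with a distinguished vertex, the \emph{root}, in which the edges at the root have resistance $L$ and all other edges have resistance~$1$.
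The results of Section~\ref{sec:cuts} apply to the pieces that avoid the root. We use the normalization
$$
  \nu(G)=\tau(G)\,\lambda^{-|V(G)|/2}.
$$

\begin{lemma}\label{lem:reduce}
Let $G$ be a rooted network that is not tame. Then there are tame pieces $A,B$ of $G$ and a rooted network $G'$ on $n-|A|-|B|$ vertices such that $\nu(G')\le0.998\,\nu(G)$.
\end{lemma}

\begin{proof}
Choose a minimal piece $X$ that avoids the root and is not tame. Its children are tame, so its torso $H$ is simple and triangle-free, with $h\ge8$ vertices.
Call an edge \emph{inner} if it joins two children of $X$. There are $3(h-2)/2$ inner edges. Three children have two inner legs each, and the remaining $h-4$ children have three.

\paragraph{The reductions.}
Let $e$ be an inner edge joining children $A$ and $B$. Form $G_e$ by deleting $e$ and replacing each of $A$ and $B$, together with its two other legs, by a single edge.
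If these legs have resistances $r$ and $r'$, the new edge gets resistance $r+r'-1$.
At most one of the two legs is incident with the root, so the resistances in $G_e$ are as required in a rooted network.

We check that $G_e$ is 3-edge-connected. Let $H_e$ be obtained from $H-e$ by lifting the pair of edges at each end of $e$.
A cut with at most two edges in $H_e$ would have at least two vertices on each side. It would give a cut with at most three edges in $H$ with the same property, which is impossible.
Now $G_e$ arises from $H_e$ by substituting pieces for vertices. This preserves 3-edge-connectivity: after a piece $Z$ is substituted, a set $Y$ with $d(Y)\le2$ would have to cross $Z$. Then $d(Y\cap Z)+d(Y\cup Z)\le5$, although both terms are at least~$3$.

\paragraph{The effect of one reduction.}
Fix a child $A$ with legs $e_1,e_2,e_3$. Let $w_i\ge1$ be $r(e_i)$ plus the arms at $e_i$ of $A$ and of its complement.
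Define $W_i$, $\Delta$ and $t_i$ as in Lemma~\ref{lem:num}, with $s=s(A)$.
Since $H$ is simple and triangle-free, the outer ends of any two legs of $A$ are distinct and nonadjacent, and have degree two in $G-A$.
Identifying all other vertices of $G-A$ shows that the effective resistance between them is at least~$1$.
Hence $W_i\ge(s-1)+2+1$, and Lemma~\ref{lem:num} applies. Put
$$
  T(A,e_i)=\lambda\,\psi(A)^2\,t_i.
$$
We claim that every inner edge $e$, joining children $A$ and $B$, satisfies
\begin{equation}\label{eq:ratio}
  \Bigl(\frac{\nu(G_e)}{\nu(G)}\Bigr)^2\le T(A,e)\,T(B,e).
\end{equation}
Write $\Delta_A$ for the value of $\Delta$ at $A$, and $W_A$ for the value of $W_i$ with $e_i=e$. Define $\Delta_B$ and $W_B$ likewise. By Lemma~\ref{lem:glue},
$$
  \tau(G)=\tau(A)\,\tau(G-A)\,\Delta_A,\qquad \tau(G-e)=\tau(A)\,\tau(G-A)\,W_A,
$$
and the same holds for $B$. Thus $\tau(G-e)/\tau(G)=W_A/\Delta_A=W_B/\Delta_B$.

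In $G-e$, the piece $A$ and its two legs act as a single resistor, and the replacement lowers its resistance by at least $s(A)$.
By (E1), the network obtained by replacing $A$ has $\tau$ at most $\tau(G-A)(W_A-s(A))$. So this replacement multiplies $\tau$ by at most $(1-s(A)/W_A)/\tau(A)$.
In the same way, replacing $B$ afterwards multiplies $\tau$ by at most $(1-s(B)/W_B')/\tau(B)$, where $W_B'$ is the value of $W_B$ after the first replacement.
By (E2), $W_B'\le W_B$. Altogether,
$$
  \frac{\tau(G_e)}{\tau(G)}\le\frac1{\tau(A)\tau(B)}\cdot\frac{W_A-s(A)}{\sqrt{W_A\Delta_A}}\cdot\frac{W_B-s(B)}{\sqrt{W_B\Delta_B}}.
$$
Multiplying by $\lambda^{(|A|+|B|)/2}$ and squaring gives~\eqref{eq:ratio}.

\paragraph{Averaging.}
Consider again a child $A$, with $s=s(A)$. Corollary~\ref{cor:tame} and \eqref{eq:f} give $\lambda^3\psi(A)^6\le\lambda^3\kappa^2s^2=72s^2$.
By the first bound of Lemma~\ref{lem:num},
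\begin{equation}\label{eq:one}
  T(A,e_i)^3\le\frac{72s^2}{(s+2)^3}\le\frac{16}3,
\end{equation}
the maximum being attained at $s=4$. The second bound gives
\begin{equation}\label{eq:three}
  T(A,e_1)\,T(A,e_2)\,T(A,e_3)<\frac37.
\end{equation}
Indeed, if $A$ is trivial, then $\gamma(1)>1.13$ and the product is less than $52/(108\cdot1.13)<3/7$.
Otherwise $s\ge5/3$, so $\gamma(s)>1.57$ and the product is less than $72/(108\cdot1.57)<3/7$.

Multiply \eqref{eq:ratio} over all inner edges. Use \eqref{eq:three} for the $h-4$ children with three inner legs, and \eqref{eq:one} for the six remaining factors. Taking square roots, we obtain
$$
  \prod_e\frac{\nu(G_e)}{\nu(G)}\le\frac{16}3\Bigl(\frac37\Bigr)^{(h-4)/2}=\frac{48}{49}\Bigl(\frac37\Bigr)^{(h-8)/2}<0.998^{\,9+3(h-8)/2}.
$$
The last exponent is the number of inner edges, so some $G_e$ has the required property.
\end{proof}

\begin{theorem}\label{thm:cubic}
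Let $G$ be a $3$-edge-connected cubic graph with $n$ vertices, and let $v\in V(G)$. Then
\begin{itemize}
\item[\rm(a)] $\tau(G)\ge3\lambda^{(n-2)/2}$;
\item[\rm(b)] $\tau(G-v)\ge\frac{1+\sqrt3}4\,\lambda^{(n-2)/2}$, and the constant $\frac{1+\sqrt3}4$ cannot be increased.
\end{itemize}
\end{theorem}

\begin{proof}
Make $G$ a rooted network with root $v$, and let $X=V(G)\setminus\{v\}$ have arms $\rho_1,\rho_2,\rho_3$. By Lemma~\ref{lem:glue},
\begin{equation}\label{eq:close}
  \lambda\,\nu(G)=\frac1{\psi(X)}\sum_{i<j}(L+\rho_i)(L+\rho_j).
\end{equation}
The sum is at least $3L^2$. By \eqref{eq:e2} and \eqref{eq:f}, it is also at least $\frac34(1+s(X))^2\ge3s(X)\ge3f(s(X))$.
If $G$ is tame, Corollary~\ref{cor:tame} therefore gives
$$
  \lambda\,\nu(G)\ge\max\Bigl\{3,\frac{3L^2}{2\sqrt3-2}\Bigr\}.
$$
By Lemma~\ref{lem:reduce} and induction on $n$, this holds for every rooted network.
Taking $L=1$ proves (a). Dividing \eqref{eq:close} by $3L^2$ and letting $L\to\infty$ gives $\psi(X)\le2\sqrt3-2$, which is the inequality in~(b).

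For sharpness, let $Z_1$ be a single vertex and let $Z_{j+1}$ be the straight piece with core $Z_j$. These pieces are ladders with a triangle at one end.
By \eqref{eq:rung} and \eqref{eq:exact}, the numbers $s_j=s(Z_j)$ satisfy $s_{j+1}=(3+2s_j)/(2+s_j)$ and increase to $\sqrt3$, and $\psi(Z_j)=f(s_j)$.
Substitute copies of $Z_j$ for three vertices of $K_4$, joining each copy to the other two by a pair of terminals of minimum resistance.
The union $X$ of the copies has $\psi(X)=\lambda f(s_j)^3/(3s_j)$ by \eqref{eq:psi}, and this tends to $\lambda\kappa/3=2\sqrt3-2$.
\end{proof}

The strict inequalities in Lemmas~\ref{lem:tame} and~\ref{lem:reduce} give an additional factor of order~$n$. From now on all resistances are~$1$.

\begin{lemma}\label{lem:linear}
There is a constant $\varepsilon>0$ such that every tame graph $G$ satisfies $\nu(G)\ge\varepsilon n$.
\end{lemma}

\begin{proof}
Choose an edge $e$ maximizing $K=\tau(G)/\tau(G-e)$, and let $v$ be an end of $e$. Note that $K\ge1$.
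Let $X=V(G)\setminus\{v\}$, and let $b$ be as in Corollary~\ref{cor:tame}. Since $\tau(G)=K\tau(G-e)\ge K\tau(X)$, that corollary gives
\begin{equation}\label{eq:Kb}
  \lambda\,\nu(G)\ge\frac K{\psi(X)}\ge\frac23K\cdot0.99^{-b}\ge\frac{K(b+1)}{150}.
\end{equation}
Every arm of every piece is at most $K$. Indeed, with $w_i$, $W_i$ and $\Delta$ defined for the piece as in the proof of Lemma~\ref{lem:reduce}, we have $\tau(G)/\tau(G-e_i)=\Delta/W_i\ge w_i$.

Consider a chain of $\ell$ straight pieces, each the core of the next.
By \eqref{eq:far}, in a straight piece with a nontrivial core, the two trivial children form the only pair of terminals with resistance less than $1$.
So all members of the chain, and the core of the first one (suitably chosen, if the first is a triangle), have a common leg.
If the other two arms of a core are $a$ and $a'$, then in passing to the next piece the arm at the common leg grows by
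$$
  \frac{(1+a)(1+a')}{3+a+a'}\ge\frac13.
$$
Hence $\ell\le3K$.

The last member of a maximal such chain inside $X$ is either $X$ or a child of one of the $b$ pieces that are not straight. So there are at most $5b+1$ maximal chains.
Summing the number of children minus one over all nontrivial pieces in $X$ gives $|X|-1=n-2$. Therefore
$$
  n\le2+4b+2\cdot3K(5b+1)\le34K(b+1),
$$
and the lemma follows from~\eqref{eq:Kb}.
\end{proof}

\begin{theorem}\label{thm:linear}
There is a constant $c>0$ such that every $3$-edge-connected cubic graph $G$ with $n$ vertices has at least $c\,n\lambda^{n/2}$ spanning trees.
\end{theorem}

\begin{proof}
Let $A$ be a tame piece of $G$ with complement $Y$. Contracting $Y$ gives a tame graph $G/Y$ on $|A|+1$ vertices.
By Lemma~\ref{lem:glue}, $\tau(G)\ge\tau(Y)\,\tau(G/Y)$. Theorem~\ref{thm:cubic}(b), applied to $G/A$, gives $\tau(Y)\ge\frac23\lambda^{(|Y|-1)/2}$.
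So by Lemma~\ref{lem:linear},
\begin{equation}\label{eq:big}
  \nu(G)\ge\tfrac23\,\nu(G/Y)\ge\tfrac23\,\varepsilon|A|.
\end{equation}

Apply Lemma~\ref{lem:reduce} with $L=1$ repeatedly, obtaining graphs $G=G_0,G_1,\dots,G_q$ with $G_q$ tame.
Let $d_i=|V(G_i)|-|V(G_{i+1})|$ for $i<q$, and let $d_q=|V(G_q)|$.
For $i<q$, the graph $G_i$ has a tame piece with at least $d_i/2$ vertices.
By \eqref{eq:big} and Lemma~\ref{lem:linear}, we have $\nu(G_i)\ge\varepsilon d_i/3$ for every $i\le q$. Hence
$$
  n=\sum_{i=0}^qd_i\le\frac3\varepsilon\sum_{i=0}^q0.998^i\,\nu(G)\le\frac{1500}\varepsilon\,\nu(G),
$$
and we may take $c=\varepsilon/1500$.
\end{proof}

\section{Arbitrary degrees}\label{sec:general}

We pass to cubic graphs by lifting, as is done in~\cite{DMS} and~\cite{OT}. The estimates we need go back to~\cite{OT}, and we include their short proof.

\begin{lemma}\label{lem:lift}
Let $v$ be a vertex of a connected loopless graph $G$.
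\begin{itemize}
\item[\rm(a)] If $v$ has degree at least $3$ and $G'$ is obtained by lifting one pair of edges at $v$, then $\tau(G)\ge\tau(G')$.
\item[\rm(b)] If $v$ has degree $4$ and $G'$ is obtained by lifting its edges in two pairs, then $\tau(G)\ge2\tau(G')$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A spanning tree of $G'$ that avoids the new edge is a spanning tree of $G$.
In a spanning tree that contains it, the new edge can be exchanged for exactly one of the two lifted edges. This defines an injection.

(b) Fix a spanning forest $F$ of $G-v$ that extends to a spanning tree of $G'$ by adding some of the two new edges. Then each component of $F$ contains a neighbor of $v$.
We compare these extensions with the extensions of $F$ to a spanning tree of $G$ by edges at $v$.
If $F$ is connected, there is one extension in $G'$ and there are four in $G$.
If $F$ has three components, there is one in $G'$ and there are two in $G$.
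If $F$ has two components, receiving $j$ and $4-j$ edges from $v$, there are $j(4-j)\ge3$ extensions in $G$. In this case $G'$ has at most two, and it has two only if $j=2$.
\end{proof}

\begin{theorem}\label{thm:main}
Every $3$-edge-connected graph with $n\ge2$ vertices has at least $3(2+\sqrt3)^{(n-2)/2}$ spanning trees. Moreover,
$$
  \tau_3(n)=\Theta\bigl(n(2+\sqrt3)^{n/2}\bigr),
$$
and in particular $c_3=\sqrt{2+\sqrt3}$.
\end{theorem}

\begin{proof}
Let $G$ be such a graph. As long as the current graph has at least three vertices and a vertex $v$ of degree at least $4$, lift a pair of edges at $v$ given by Lemma~\ref{lem:mader}.
If $v$ had degree $4$, lift the remaining pair too. Each step preserves 3-edge-connectivity and decreases the number of edges.
If we end with two vertices, delete all but three edges.

We obtain a 3-edge-connected cubic graph $G'$ with $n-j\ge2$ vertices for some $j\ge0$, and $\tau(G)\ge2^j\tau(G')$ by Lemma~\ref{lem:lift}.
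Since $2>\sqrt\lambda$, the first claim follows from Theorem~\ref{thm:cubic}(a).
In fact $2/\sqrt\lambda>1+\frac1{30}$, so Theorem~\ref{thm:linear} gives
$$
  \tau(G)\ge c\Bigl(1+\frac j{30}\Bigr)(n-j)\lambda^{n/2}\ge\frac c{30}\,n\lambda^{n/2}.
$$
For even $n$, the matching upper bound is given by~\eqref{eq:prism}.
For odd $n$, contract one edge of the prism on $n+1$ vertices. This preserves 3-edge-connectivity and does not increase the number of spanning trees.
\end{proof}

The dual of a simple plane triangulation on $n\ge4$ vertices is a 3-edge-connected cubic graph on $2n-4$ vertices, and it has the same number of spanning trees.
As the duals of prisms are triangulations, we obtain the following.

\begin{corollary}
Every simple planar triangulation with $n\ge4$ vertices has at least $3(2+\sqrt3)^{n-3}$ spanning trees, and the minimum over all such triangulations is $\Theta\bigl(n(2+\sqrt3)^n\bigr)$.
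\end{corollary}

\section*{Future work}

Theorem~\ref{thm:main} determines $\tau_3(n)$ only up to a constant factor. Prisms are not the exact minimizers.
Joining a new vertex to the three terminals of the ladder $Z_j$ from the proof of Theorem~\ref{thm:cubic} gives a cubic graph on $2j$ vertices. For $j=4$ it has $336$ spanning trees, while the cube has $384$.
\begin{itemize}
\item Do these graphs have the fewest spanning trees among 3-edge-connected cubic graphs of their order?
\item Do they attain $\tau_3(n)$ for all large even $n$?
\end{itemize}

Our argument is specific to edge-connectivity three, since it represents one side of a cut by a star, and networks with more than three terminals have no such representation in general.
It would be interesting to find a substitute that gives the optimal base for $k$-regular $k$-edge-connected graphs with odd $k\ge5$, a class also considered in~\cite{OT}.

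\begin{thebibliography}{9}

\bibitem{Alon}
N.~Alon, The number of spanning trees in regular graphs, \emph{Random Structures Algorithms} 1 (1990), 175--181.

\bibitem{DMS}
Z.~Dvo\v r\'ak, B.~Mohar, and R.~\v S\'amal, Exponentially many nowhere-zero $\mathbb Z_3$-, $\mathbb Z_4$-, and $\mathbb Z_6$-flows, \emph{Combinatorica} 39 (2019), 1237--1253.

\bibitem{Kostochka}
A.~V.~Kostochka, The number of spanning trees in graphs with a given degree sequence, \emph{Random Structures Algorithms} 6 (1995), 269--274.

\bibitem{LP}
R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{Mader}
W.~Mader, A reduction method for edge-connectivity in graphs, \emph{Ann. Discrete Math.} 3 (1978), 145--164.

\bibitem{OT}
S.~Ok and C.~Thomassen, On the minimum number of spanning trees in $k$-edge-connected graphs, \emph{J. Graph Theory} 84 (2017), 286--296.

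\end{thebibliography}

\end{document}
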